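# Inconsistency of Gaussian process priors for frequency estimation, and a Bernstein-von Mises theorem with subharmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the posterior for the frequency $\tau_0$ of a periodic signal in Gaussian white noise, when the unknown shape has a stationary Gaussian process prior with a decreasing spectrum and weakly differentiable paths. For every shape with finite Fisher information, the posterior is close in total variation to a mixture of normal distributions located at the subharmonics $\tau_0/p$, and we determine the weights. It follows that every fixed prior of this kind is inconsistent when the signal is a sinusoid, or any trigonometric polynomial: the posterior escapes to frequency zero. For periodic Matérn priors of regularity $\beta>1$ we give a necessary and sufficient condition for consistency, which is also equivalent to the Bernstein-von Mises theorem. The threshold is at smoothness $\beta+1/4$, and it is the smoother signals that fail. We also find the limit law of the wrong period that the posterior selects. For the standard kernels, a hyperprior on the amplitude restores the Bernstein-von Mises theorem if it has polynomial mass near zero, and fails to do so if it is bounded away from zero.

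**Keywords:** Bernstein-von Mises theorem, frequency estimation, Gaussian process prior, periodic kernel, posterior inconsistency, semi-parametric Bayes.

**Subject Classifications:** Primary 62G20; secondary 62F15, 60G15.

## 1 Introduction

Finding the period of a signal with an unknown waveform is a routine task in astronomy, biology and engineering. Its prototype is the model
$$dY_t=f_0(\tau_0t)\,dt+dW_t,\qquad t\in[0,n],\tag{1}$$
where $W$ is a standard Brownian motion, $f_0$ is a 1-periodic *shape* and $\tau_0>0$ is the *frequency*. Each *subharmonic* $\tau_0/p$, $p\in\mathbb N$, paired with the shape $f_0(p\,\cdot)$, gives the same signal as the truth. Any method has to break this tie.

Frequentist methods do so by an explicit rule, and then estimate $\tau_0$ efficiently at rate $n^{-3/2}$ [3, 11, 12]. The estimator of Castillo [3], for instance, is sought near the shortest period at which a weighted periodogram is nearly maximal.

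A standard Bayesian method gives the signal a Gaussian process prior with a periodic kernel [15], and infers the period from the marginal likelihood [8, 14, 20]. The likelihood is known to peak at multiples of the true period as well [14], and it is left to the prior to choose among the peaks. The frequentist analysis of the posterior was begun by Serra [17]. He proves a Bernstein-von Mises theorem for shapes of Sobolev smoothness above $3/2$, with a series prior conditioned to stay away from shapes with a shorter period. He shows that unconditioned Gaussian priors violate his assumptions, and leaves open whether they are in fact inconsistent [17, Appendix C].

We answer this question by determining the asymptotic form of the posterior. We obtain four results.

First, the posterior is asymptotically a mixture of normal distributions, one at each subharmonic (Theorem 1). The shape needs only finite Fisher information.

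Second, every fixed Gaussian prior with a positive decreasing spectrum and weakly differentiable paths is inconsistent at every trigonometric polynomial (Theorem 2 and Corollary 1). The posterior escapes to frequency zero, so that credible intervals have coverage tending to zero. This includes MacKay's periodic kernel and the periodic Matérn kernels of regularity $\beta>1$.

Third, we locate the boundary between success and failure. For general fixed priors our necessary and sufficient conditions differ by the square root of a logarithm (Theorem 3), and for Matérn priors they coincide (Theorem 5). If the Fourier coefficients of $f_0$ are of exact order $l^{-\alpha-1/2}$, $\alpha>1$, then
$$\text{consistency}\iff\text{Bernstein-von Mises theorem}\iff\alpha<\beta+\tfrac14 .$$
For smooth shapes the posterior settles on one wrong multiple of the period. This multiple grows as a power of $n$, up to a logarithm, and has an explicit limit law (Theorem 6).

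Fourth, we show how to repair the prior. A hyperprior on the amplitude with polynomial mass near zero gives the Bernstein-von Mises theorem at every shape with finite Fisher information, without any conditioning (Theorem 4).

The mechanism is as follows. The eigenvalues of the prior covariance on $[0,n]$ hardly depend on the frequency, so all subharmonics pay the same complexity penalty. The truth is favoured only because the prior shrinks $f_0(p\,\cdot)$ more than $f_0$, and for a smooth shape this advantage stays bounded. Meanwhile each subharmonic fits the noise at its own set of frequencies. This produces fluctuations of the order of the square root of the effective dimension, which tends to infinity.

Inconsistent semi-parametric posteriors go back to Diaconis and Freedman [7]. For Gaussian priors, Castillo [4, 5] shows that the Bernstein-von Mises theorem depends on the regularity of the prior and can fail through a bias. Here consistency itself fails, and it fails for priors rougher than the truth, which are usually regarded as the safe choice.

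Our proofs use several known ideas. The weighted periodogram that approximates the marginal likelihood, and its splitting into signal, cross and noise terms, come from [3, 6]. Centring the time axis without changing the posterior is due to [17], and the passage from a local expansion to a normal limit follows [4]. We use Gaussian interpolation as in [16], and Berman's comparison argument [1].

Sections 2 and 3 give the notation and the priors. Sections 4 to 6 contain the results and Section 7 a discussion. All proofs are in Appendices A to C.

## 2 Preliminaries

Write $e_k(u)=e^{2\pi iku}$. A shape is a real 1-periodic function $g=\sum_{k\in\mathbb Z}g_ke_k$ with $\|g\|_2^2=\sum_k|g_k|^2<\infty$. It belongs to $\mathcal W_\alpha$ if $\sum_k|k|^{2\alpha}|g_k|^2<\infty$. Let $\mathcal F$ be the set of non-constant shapes with smallest period 1. These are the shapes for which $\{k\ge1:g_k\ne0\}$ has greatest common divisor 1 [17, Lemma 1].

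Let $\phi(x)=\sin(\pi x)/(\pi x)$, so that $|\phi(x)|+|\phi'(x)|\le C/(1+|x|)$. The positive constants $c,C$ may change from line to line, and may depend on the truth and the prior but not on $n$. We say that $X_{n,i}=O_P(b_{n,i})$ *uniformly* if $\sup_i|X_{n,i}|/b_{n,i}$ is bounded in probability, and similarly for $o_P$.

Let $J=[-n/2,n/2]$. As $t$ runs through $J$, almost every phase $\tau t\bmod1$ is visited $\lfloor n\tau\rfloor$ or $\lceil n\tau\rceil$ times. Hence, for real or complex 1-periodic $g$,
$$\Big|\int_J|g(\tau t)|^2dt-n\|g\|_2^2\Big|\le\frac{\|g\|_2^2}{\tau};\tag{2}$$
cf. [17, Proposition 1]. By duality, for $n\tau\ge1$ and $F\in L^2(J)$,
$$\sum_{k\in\mathbb Z}\frac1n\Big|\int_Je_{-k}(\tau t)F(t)\,dt\Big|^2\le2\int_J|F|^2 .\tag{3}$$

Let $X$ be the centred quadratic form of white noise given by a symmetric Hilbert-Schmidt operator $T$. Then $X$ has variance $2\|T\|_{HS}^2$, and by [2, Example 2.12],
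$$\mathbb P\big(|X|>2\|T\|_{HS}\sqrt t+2\|T\|t\big)\le2e^{-t},\qquad t>0.\tag{4}$$

## 3 Statement of the problem

We observe $Y$ from (1), with fixed $\tau_0>0$ and $f_0\in\mathcal F\cap\mathcal W_1$. Probabilities refer to this true law, and limits are for $n\to\infty$.

### 3.1 The prior

The frequency $\tau$ has a prior density $\pi_\tau$. Independently, an amplitude factor $a$ is drawn from a fixed probability measure $\nu$ on $(0,1]$. The choice $\nu=\delta_1$ gives a Gaussian prior on the shape. Given $(\tau,a)$, the shape $f$ is the centred Gaussian process with covariance
$$v_0+2a\sum_{k\ge1}v_k\cos\big(2\pi k(u-u')\big).$$
The numbers $v_k$ may depend on $n$. Throughout we assume the following.

**(G)** $C\ge v_0\ge v_1\ge\dots\ge0$; $\ nv_k\to\infty$ for each $k$; and $\sum_{k\ge1}k^2\log(1+nv_k)=o(n)$.

**(T)** $\pi_\tau$ is positive and continuously differentiable on $(0,\infty)$, and $\tau^2(\log\pi_\tau)'(\tau)$ is bounded on $(0,1]$.

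Condition (T) holds for gamma, inverse gamma and log-normal densities, and for the density proportional to $\exp(-c/\tau-c\tau)$ proposed in [17].

We call the prior *fixed* if the $v_k$ do not depend on $n$. By dominated convergence, (G) then says that $v_k$ is positive and non-increasing with $\sum k^2v_k<\infty$. The last condition means that the paths lie in $\mathcal W_1$, and it implies $v_k\le Ck^{-3}$.

The prior on the shape is invariant under shifts. We may therefore measure time from the middle of the window without changing the posterior for $\tau$ [17, Proposition 4]. From now on $t\in J$, and $f_0=\sum_lc_le_l$ denotes the correspondingly shifted shape. The phases of the $c_l$ depend on $n$, but their moduli do not.

The marginal likelihood is
$$M(\tau,a)=\int\exp\Big\{\int_Jf(\tau t)\,dY_t-\frac12\int_Jf(\tau t)^2dt\Big\}\,d\Pi(f\mid a),$$
where the stochastic integral is defined by integration by parts. The posterior $\Pi(\cdot\mid Y)$ for the frequency has density proportional to $\pi_\tau(\tau)\int M(\tau,a)\,\nu(da)$.

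The shrinkage factors of the prior are
$$\lambda_0=\frac{nv_0}{1+nv_0},\qquad\lambda_k(a)=\frac{nav_{|k|}}{1+nav_{|k|}}\quad(k\ne0),\qquad\bar\lambda_k=\lambda_k(1).$$
They are non-increasing in $|k|$ and non-decreasing in $a$. We often drop the argument $a$.

### 3.2 Efficiency and consistency

Put
$$\mathcal I_0=\frac{\|f_0'\|_2^2}{12},\qquad\Delta_n=n^{-3/2}\int_Jtf_0'(\tau_0t)\,dW_t,\qquad\hat\tau_n=\tau_0+\frac{\Delta_n}{n^{3/2}\mathcal I_0}.$$
The variable $\Delta_n$ is centred normal with variance tending to $\mathcal I_0$. Efficient estimators are those equal to $\hat\tau_n+o_P(n^{-3/2})$; see [13] and [17, Section 6.2]. Let
$$\mathcal N_p=N\Big(\frac{\hat\tau_n}{p},\frac1{p^2n^3\mathcal I_0}\Big),\qquad p\in\mathbb N .$$

We use three terms, with all limits in probability.

- The posterior is *consistent* if $\Pi(|\tau-\tau_0|>\epsilon\mid Y)\to0$ for all $\epsilon>0$.
- It has the *Bernstein-von Mises property* if $\|\Pi(\cdot\mid Y)-\mathcal N_1\|_{TV}\to0$. Equal-tailed credible intervals then have asymptotically exact coverage and efficient length.
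- It *escapes* if $\Pi(\tau>\epsilon\mid Y)\to0$ for all $\epsilon>0$. These intervals then have coverage tending to zero.

## 4 Asymptotic distribution of the posterior

Let $m=\lfloor n^{1/3}\rfloor$. For $p=1,\dots,m$ define
$$\Omega(p,a)=\frac1p\,\pi_\tau\Big(\frac{\tau_0}p\Big)M\Big(\frac{\tau_0}p,a\Big),\qquad w_p=\frac{\int\Omega(p,a)\,\nu(da)}{\sum_{q\le m}\int\Omega(q,a)\,\nu(da)}.$$

**Theorem 1 (Bernstein-von Mises with subharmonics).** *Under (G) and (T), for every $\tau_0>0$ and $f_0\in\mathcal F\cap\mathcal W_1$,*
$$\Big\|\Pi(\cdot\mid Y)-\sum_{p\le m}w_p\,\mathcal N_p\Big\|_{TV}\to0\quad\text{in probability.}$$

Consistency and the Bernstein-von Mises property are therefore equivalent: each holds if and only if $w_1\to1$ in probability. Likewise, the posterior escapes if and only if $w_p\to0$ in probability for every fixed $p$.

To describe the weights, let $\xi(\omega)=n^{-1/2}\int_Je^{-2\pi i\omega t}dW_t$, and put
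$$\chi_l=n|c_l|^2+2\sqrt n\,\mathrm{Re}\{\bar c_l\,\xi(l\tau_0)\},$$
$$N_p(a)=\sum_{k\ge1}\lambda_k(a)\big(|\xi(k\tau_0/p)|^2-1\big),\qquad H(a)=\sum_{k\ge1}\big\{\log(1+nav_k)-\lambda_k(a)\big\}.$$

**Proposition 1 (Weights).** *There are random variables $C_n$, not depending on $(p,a)$, such that, uniformly in $p\le m$ and $a\in(0,1]$,*
$$\log\Omega(p,a)=C_n-H(a)+\sum_{l\ge1}\lambda_{pl}(a)\chi_l+N_p(a)+O_P(p).$$

The complexity penalty $H(a)$ does not depend on $p$. The sum over $l$ measures the fit to the signal, and $N_p(a)$ the fit to the noise.

## 5 Consistency of the posterior

The comparison between the last two terms is governed by
$$V_n=\sum_{k\ge1}\bar\lambda_k^2,\qquad D_n(p)=n\sum_{l\ge1}(\bar\lambda_l-\bar\lambda_{pl})|c_l|^2,\qquad\bar D_n(p)=n\sum_{l\ge1}\bar\lambda_l(1-\bar\lambda_{pl})|c_l|^2 .$$
By (G), the effective dimension $V_n$ tends to infinity. The loss of fit $D_n(p)$ is non-decreasing in $p$, and $0\le D_n(p)\le\bar D_n(p)$.

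**Theorem 2 (Escape).** *Suppose that the support of $\nu$ is bounded away from zero, and that $\bar D_n(p)=o(\sqrt{V_n})$ for every $p\in\mathbb N$. Then the posterior escapes.*

For a fixed prior $\bar D_n(p)\le\sum_{l\ge1}|c_l|^2/v_{pl}$, which gives the following.

**Corollary 1 (No fixed Gaussian prior is consistent).** *Let the prior be fixed, with the support of $\nu$ bounded away from zero. The posterior escapes whenever $\sum_{l\ge1}|c_l|^2/v_{pl}<\infty$ for all $p$. In particular, it escapes at every trigonometric polynomial in $\mathcal F$.*

As in [9], inconsistency is then generic. The expectation of $\Pi(\tau>\tau_0/2\mid Y)$ is continuous in $f_0$. So the shapes at which its lower limit is zero form a $G_\delta$ in $\mathcal F\cap\mathcal W_1$, and this set is dense by Corollary 1.

**Theorem 3 (Criteria).** *Let $\nu=\delta_1$.*

*(i) If the posterior is consistent, then $D_n(2)/\sqrt{V_n}\to\infty$.*

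*(ii) If $\min_{2\le p\le m}D_n(p)/(\sqrt{V_n\log p}+p)\to\infty$, then the Bernstein-von Mises property holds.*

*(iii) For a fixed prior, it suffices in (ii) that $D_n(2)/\sqrt{V_n\log V_n}\to\infty$.*

If the amplitude may become small, the true frequency can explain the signal with a smaller amplitude than its subharmonics need. It then pays a smaller complexity penalty.

**Theorem 4 (Hyperprior on the amplitude).** *Let the prior be fixed, with*
$$\sup_{k\ge1}\frac{v_{2k}}{v_k}<1,\qquad\limsup_{k\to\infty}\frac{v_{2k}}{v_k}<\frac12 .$$
*Let $\nu$ have a density bounded above and below by positive multiples of $a^{\gamma-1}$ on $(0,1]$, for some $\gamma>0$. Then the Bernstein-von Mises property holds for every $\tau_0>0$ and $f_0\in\mathcal F\cap\mathcal W_1$.*

Hyperpriors on the scale, and deterministic rescaling, are familiar devices for improving contraction rates [18, 19]. Here they decide consistency.

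## 6 Examples of priors

### 6.1 Matérn priors

The periodic Matérn prior of regularity $\beta>1$ has
$$v_k=A(\kappa^2+k^2)^{-b/2},\qquad b=2\beta+1,\qquad A,\kappa>0 .$$
It satisfies (G) and the conditions on $v_k$ in Theorem 4. We measure the energy of $f_0$ in the harmonics near $x>0$ by
$$R(x)=\sum_{l\ge1}|c_l|^2\min\{l/x,\,x/l\}^b .$$

**Theorem 5 (Sharp threshold).**

*(i) Let $A$ be fixed and $\nu=\delta_1$. The posterior is consistent, or equivalently has the Bernstein-von Mises property, if and only if*
$$x^{2\beta+1/2}R(x)\to\infty\quad\text{as }x\to\infty.\tag{5}$$

*(ii) Let $A$ be fixed and the support of $\nu$ be bounded away from zero. If $x^{2\beta+1/2}R(x)\to0$, in particular if $f_0\in\mathcal W_{\beta+1/4}$, then the posterior escapes.*

*(iii) Let $\nu=\delta_1$, and let $A=A_n$ be bounded with $nA_n\to\infty$. The Bernstein-von Mises property holds for all $f_0\in\mathcal F\cap\mathcal W_1$ if and only if $A_n=o(n^{-1/(4\beta+3)})$.*

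Suppose that $|c_l|\asymp l^{-\alpha-1/2}$. If $\alpha\le\beta+1/4$, then $R(x)\asymp x^{-2\alpha}$. Otherwise $f_0\in\mathcal W_{\beta+1/4}$. So (5) holds exactly when $\alpha<\beta+1/4$. The threshold lies midway between the smoothness $\beta$ of the prior paths and the smoothness $\beta+1/2$ of the reproducing kernel Hilbert space.

The next result describes where the posterior goes when the shape lies in that space.

**Theorem 6 (The selected period).** *Let $A$ be fixed, $\nu=\delta_1$ and $f_0\in\mathcal F\cap\mathcal W_{\beta+1/2}$. Put*
$$\mathcal R=\frac1A\sum_{l\ge1}l^b|c_l|^2,\qquad P_n=\Big(\frac b{\mathcal R}\sqrt{\frac{V_n}{\log n}}\Big)^{1/b}\asymp\frac{n^{1/(2b^2)}}{(\log n)^{1/(2b)}} .$$
*There are random integers $\hat p_n$ such that $\|\Pi(\cdot\mid Y)-\mathcal N_{\hat p_n}\|_{TV}\to0$ in probability. Moreover, $\hat p_n/P_n$ converges in distribution to the law with density proportional to $\exp(-x^b)$ on $(0,\infty)$.*

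Thus the posterior is asymptotically a single, very narrow normal distribution, and it overestimates the period by a factor of order $P_n$.

### 6.2 MacKay's kernel

The kernel $A\exp\{-2\sin^2(\pi(u-u'))/\ell^2\}$, used in [15, 20], has $v_k=Ae^{-z}I_k(z)$. Here $z=\ell^{-2}$ and $I_k$ is the modified Bessel function. This sequence is strictly decreasing, with $\log(1/v_k)\sim k\log k$ and $v_{2k}/v_k\to0$. Hence Corollary 1 and Theorem 4 apply, and $V_n\le C\log n$.

Let $\nu=\delta_1$ and $|c_l|^2=\exp\{-(\gamma+o(1))l\log l\}$, with $\gamma\ge0$.

- If $\gamma>2$, then $D_n(2)\le\sum|c_l|^2/v_{2l}<\infty$, and the posterior is inconsistent by Theorem 3(i).
- If $\gamma<2$, take $\theta\in(1/2,1)$ with $\theta\gamma<1$, and $l=\lceil\theta\log n/\log\log n\rceil$. Then $\bar\lambda_l\to1$ and $\bar\lambda_{2l}\to0$, so $D_n(2)\ge n^{1-\theta\gamma+o(1)}$. The Bernstein-von Mises property holds by Theorem 3(iii).

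### 6.3 Truncated series

Let $\nu=\delta_1$ and $v_k=1_{\{k\le k_n\}}$, with $k_n=\lceil(n/\log n)^{1/(2\alpha+1)}\rceil$ and $\alpha>1$. This is the prior of [17, Section 5, case b)] without its conditioning. It satisfies (G), with $V_n\sim k_n$. If $f_0\in\mathcal W_\gamma$, then
$$\bar D_n(p)\le\|f_0\|_2^2+n\sum_{l>k_n/p}|c_l|^2=O\big(1+k_n^{2\alpha+1-2\gamma}\log n\big).$$
By Theorem 2 the posterior escapes for every $\gamma>\alpha+1/4$. So the conditioning cannot be dropped from that prior.

## 7 Discussion

A known range for the frequency does not remove the problem, unless it excludes the subharmonics. Suppose that $\pi_\tau$ is restricted to an interval containing $\tau_0/2$ and $\tau_0$, whose end points are not of the form $\tau_0/p$. Theorems 1 and 3 then hold with the same proofs, with $w_p=0$ for the excluded subharmonics.

For smooth priors $V_n$ and $P_n$ grow slowly, so the failure may become visible only for long records. At a given $n$, Proposition 1 suggests comparing $D_n(2)$ with $\sqrt{V_n}$. The former is small when the prior amplitude is large relative to the signal.

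We have not treated priors whose paths lie outside $\mathcal W_1$, hyperpriors on the length scale, non-Gaussian series priors or irregular sampling. In the first case the noise term in Lemma 3 below need not be negligible, and we do not expect Theorem 1 to hold as stated.

## Appendix A. Proofs for Section 4

Throughout, $n$ is large, $l_0$ is the smallest $l\ge1$ with $c_l\ne0$, and
$$\mathcal T_n=[\tau_0/(4n^{1/3}),\,2l_0\tau_0].$$
Note that $\sum|c_l|<\infty$, since $f_0\in\mathcal W_1$. As $\bar\lambda_k\le\log(1+nv_{|k|})$ and $\bar\lambda_k$ is monotone, (G) gives
$$\sum_kk^2\bar\lambda_k=o(n),\quad\sup_k|k|^3\bar\lambda_k=o(n),\quad\sum_k\bar\lambda_k\le Cn^{1/3},\quad\max_kk^2\bar\lambda_k\le n^{2/3}.\tag{6}$$
Define
$$Z(\omega)=n^{-1/2}\int_Je^{-2\pi i\omega t}dY_t=S(\omega)+\xi(\omega),\qquad S(\omega)=\sqrt n\sum_lc_l\,\phi\big(n(\omega-l\tau_0)\big).$$

Let $\eta$ be $\xi$ or $\xi'/n$. Then $\eta$ and $\eta'/n$ are Gaussian with bounded variances. Taking expectations in
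$$\sup_{|\omega|\le r}|\eta|^{16}\le|\eta(0)|^{16}+16\int_{-r}^r|\eta|^{15}|\eta'|$$
gives $\mathbb E\sup_{|\omega|\le r}|\eta|^2\le C(1+nr)^{1/8}$. We use this with $r=2l_0\tau_0|k|$. By (3), we also have $\sum_k|S(k\tau)|^2\le Cn$ and $\sum_k|S'(k\tau)|^2\le Cn^3$ on $\mathcal T_n$. With (6) we obtain, uniformly in $\tau\in\mathcal T_n$ and $a$,
$$\begin{aligned}&\sum_k\lambda_k|\xi(k\tau)|^2=O_P(n^{1/2}),&&\sum_{|k|>n}\lambda_k\big\{|\xi(k\tau)|^2+|Z(k\tau)|^2\big\}=O_P(n^{-3/4}),\\&\sum_k\lambda_k|Z(k\tau)|^2=O_P(n),&&\sum_{|k|\le n}k^2\lambda_k|Z'(k\tau)|^2=O_P(n^{11/3}).\end{aligned}\tag{7}$$

Let $B_\tau$ be the symmetric operator on shapes defined by $\langle g,B_\tau g\rangle=\int_Jg(\tau t)^2dt-n\|g\|_2^2$. By (2), $\|B_\tau\|\le1/\tau$. Put
$$\Gamma(a)=\frac12\sum_{k\in\mathbb Z}\log\frac1{1-\lambda_k},\qquad Q=\frac12\sum_{|k|\le n}\lambda_k|Z(k\tau)|^2,$$
$$\hat f=n^{-1/2}\sum_{|k|\le n}\lambda_kZ(k\tau)e_k,\qquad\mathcal E=\langle\hat f,B_\tau\hat f\rangle .$$

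**Lemma 1 (Marginal likelihood).** *Uniformly in $\tau\in\mathcal T_n$ and $a$,*
$$\log M(\tau,a)=-\Gamma(a)+Q-\mathcal E/2+o_P(1),\qquad\mathcal E=O_P(1/\tau).$$

**Proof.** By (7), $\|\hat f\|_2=O_P(1)$, which gives the second assertion.

Replace $\int_Jf(\tau t)^2dt$ by $n\|f\|_2^2$ in the definition of $M$. The integral then factorises over the harmonics. Completing squares shows that it equals $\exp\{-\Gamma(a)+\frac12\sum_k\lambda_k|Z(k\tau)|^2\}$. The true $M$ is this quantity times $\tilde{\mathbb E}\exp(-\langle f,B_\tau f\rangle/2)$, where $\tilde{\mathbb E}$ refers to the correspondingly tilted prior.

Under that law $f=\tilde f+h$. Here $\tilde f$ is $\hat f$ without the truncation, and $h$ is centred Gaussian with a covariance operator $\Sigma$ whose eigenvalues are $\lambda_k/n$. Put $X=\langle B_\tau\tilde f,h\rangle+\langle h,B_\tau h\rangle/2$. The inequalities of Jensen and Cauchy-Schwarz give
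$$-\tfrac12\|B_\tau\|\operatorname{tr}\Sigma\le\log\tilde{\mathbb E}e^{-X}\le\|B_\tau\|^2\|\tilde f\|_2^2/n+\|B_\tau\|\operatorname{tr}\Sigma .$$
Both bounds are $O_P(n^{-1/3})$, by (6) and (7). Finally, (7) gives $\|\tilde f-\hat f\|_2=O_P(n^{-7/8})$, and shows that the truncation changes $Q$ and $\mathcal E$ by $o_P(1)$. ∎

Let $d(p,a)=\sum_l(1-\lambda_{pl}(a))|c_l|^2$. For $\epsilon>0$ define
$$\mathcal A(\epsilon)=\{(p,a):p\le m,\ d(p,a)\le\epsilon\},$$
$$\mathcal G(\epsilon)=\{(\tau,a):|p\tau-\tau_0|\le\tau_0/(2n)\text{ for some }p\text{ with }(p,a)\in\mathcal A(\epsilon)\}.$$
The windows $\{|p\tau-\tau_0|\le\tau_0/(2n)\}$, $p\le m$, are disjoint subsets of $\mathcal T_n$.

**Lemma 2 (Localisation).** *There is a sequence $\epsilon_n\to0$ such that the posterior probability of $\mathcal G(\epsilon_n)$ tends to one in probability and, with $\mathcal A_n=\mathcal A(\epsilon_n)$,*
$$\sum_{p\le m}\int1_{\{(p,a)\notin\mathcal A_n\}}\Omega(p,a)\,\nu(da)=o_P(1)\int\Omega(1,a)\,\nu(da).$$

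**Proof.** By a diagonal argument it suffices to treat a fixed $\epsilon>0$.

*Step 1: the leading order.* Let $k_l$ be an integer nearest to $l\tau_0/\tau$, and $x_l=n(k_l\tau-l\tau_0)$. We claim that, uniformly in $\tau\in\mathcal T_n$ and $a$,
$$\frac2n\log M(\tau,a)=\sum_l|c_l|^2\lambda_{k_l}\phi(x_l)^2+o_P(1).\tag{8}$$
Since $\Gamma(a)=o(n)$, Lemma 1 and (7) allow us to replace the left side by $n^{-1}\sum_k\lambda_k|S(k\tau)|^2$. By (3) we may then assume that only finitely many $c_l$ are non-zero.

The sequence $(\phi(n(k\tau-l\tau_0)))_k$ is within $C/(n\tau)$ in $\ell^2$ of the sequence whose only non-zero entry is $\phi(x_l)$, at $k_l$. If $k_l=k_{l'}$ with $l\ne l'$, then $|x_l-x_{l'}|\ge n\tau_0$, so $|\phi(x_l)\phi(x_{l'})|\le C/n$. This proves (8).

Choose $a_*>0$ with $\nu([a_*,1])>0$, and apply (8) for $|\tau-\tau_0|\le n^{-2}$ and $a\ge a_*$. It shows that both $\iint M\pi_\tau\,d\tau\,d\nu$ and $\int\Omega(1,a)\,\nu(da)$ are at least $\exp\{n\|f_0\|_2^2/2-o_P(n)\}$.

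At $\tau=\tau_0/p$, the sum in (8) equals $\|f_0\|_2^2-d(p,a)$. By (T), $|\log\pi_\tau(\tau_0/p)|\le Cp$. The second assertion of the lemma follows.

*Step 2: frequencies in $\mathcal T_n$.* Suppose that the sum in (8) tends to $\|f_0\|_2^2$ along a sequence of points $(\tau,a)\in\mathcal T_n\times(0,1]$. Then $x_l\to0$ and $\lambda_{k_l}\to1$ whenever $c_l\ne0$.

Since $f_0\in\mathcal F$, we can write $1=\sum q_ll$, with integers $q_l$ and a sum over finitely many such $l$. Put $p=\sum q_lk_l$. Then $n(p\tau-\tau_0)=\sum q_lx_l\to0$, and so $p\ge1$. For each $l$ with $c_l\ne0$,
$$n\tau(k_l-pl)=x_l-ln(p\tau-\tau_0)\to0 .$$
Since $n\tau\to\infty$, eventually $k_l=pl$. Hence $d(p,a)\to0$. Also $\bar\lambda_p\to1$, so $p\le m$ by (6). Thus the points eventually lie in $\mathcal G(\epsilon)$.

It follows that on $(\mathcal T_n\times(0,1])\setminus\mathcal G(\epsilon)$ the sum in (8) is at most $\|f_0\|_2^2-c$, for some $c>0$. By Step 1, this set has negligible posterior mass.

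*Step 3: frequencies outside $\mathcal T_n$.* The event $E=\{|Z(l_0\tau_0)|\ge\sqrt n|c_{l_0}|/2\}$ has true probability tending to one. Under the law with density $M(\tau,a)$, the variable $Z(l_0\tau_0)$ is centred Gaussian, with second moment at most
$$1+n\sum_kv_{|k|}\,\phi\big(n(k\tau-l_0\tau_0)\big)^2 .$$
We show that this is bounded for $\tau\notin\mathcal T_n$.

The terms with $|k\tau-l_0\tau_0|\ge\tau_0/2$ contribute at most $Cn^{-1}\sum v_k\le Cn^{-1}\sum\bar\lambda_k\le C$. If $\tau>2l_0\tau_0$, there are no other terms.

If $\tau<\tau_0/(4n^{1/3})$, the other terms have $k>\tau_0/(2\tau)>2n^{1/3}$, so that $nv_k\le2\bar\lambda_k\le1$. When $n\tau\ge1$, their sum is at most $\sum_k\phi(n(k\tau-l_0\tau_0))^2\le C$. When $n\tau<1$, it is at most $2\sum_{k>n\tau_0/2}\bar\lambda_k\le C$.

So $E$ has probability at most $4e^{-cn}$ under each of these laws. Let $L_0$ be the likelihood of the true signal. By Fubini's theorem,
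$$\mathbb E\Big[\frac{1_E}{L_0}\iint_{\tau\notin\mathcal T_n}M\pi_\tau\,d\tau\,d\nu\Big]\le4e^{-cn}.$$
Since $\log L_0=n\|f_0\|_2^2/2+O_P(\sqrt n)$, Markov's inequality and Step 1 complete the proof. ∎

Put $\tau_{p,s}=(\tau_0+sn^{-3/2})/p$ and $s_n=\tau_0\sqrt n/2$, so that the $p$-th window is $\{\tau_{p,s}:|s|\le s_n\}$. Let
$$I_{p,a}(s)=\frac n2\sum_{|pl|\le n}\lambda_{pl}|c_l|^2\big\{1-\phi(ls/\sqrt n)^2\big\}.$$
If $c_l\ne0$, then $\lambda_{pl}\to1$ uniformly on $\mathcal A_n$. Also $0\le1-\phi(x)^2\le\pi^2x^2/3$, and the upper bound is an equivalence as $x\to0$. Hence, uniformly on $\mathcal A_n$,
$$I_{p,a}(s)\to\frac{s^2\mathcal I_0}2\ \text{ uniformly for bounded }s,\qquad I_{p,a}(s)\ge cs^2\ \text{ for }|s|\le s_n.\tag{9}$$
The first statement uses dominated convergence, and the second uses only the term $l=l_0$.

**Lemma 3 (Local expansion).** *Uniformly in $(p,a)\in\mathcal A_n$ and $|s|\le s_n$,*
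$$\log\frac{M(\tau_{p,s},a)}{M(\tau_0/p,a)}=s\Delta_n-I_{p,a}(s)+o_P(1+s^2).$$

**Proof.** We differentiate the terms of Lemma 1 with respect to $s$, at $\tau=\tau_{p,s}$. Write $\|x\|_\lambda^2=\sum_{|k|\le n}\lambda_k|x_k|^2$ and $Z_k=Z(k\tau)$. Steps 1 and 2 hold uniformly in all $p\le m$, $a$ and $|s|\le s_n$. Since $\partial_s=(pn^{3/2})^{-1}\partial_\tau$, (7) gives
$$\|Z\|_\lambda=O_P(\sqrt n),\qquad\|\partial_sZ\|_\lambda=O_P(n^{1/3}/p).$$

*Step 1: the term $\mathcal E$.* For a fixed continuous shape $g$, the substitution $u=\tau t$ shows that $|\partial_\tau\langle g,B_\tau g\rangle|\le n\|g\|_\infty^2/\tau$. By the Cauchy-Schwarz inequality, $\|\hat f\|_\infty^2\le n^{-1}\|Z\|_\lambda^2\sum_k\lambda_k=O_P(n^{1/3})$. Also $\|\partial_s\hat f\|_2=O_P(n^{-1/6}/p)$ and $\|B_\tau\|\le Cp$. Therefore $\partial_s\mathcal E=O_P(n^{-1/6})$.

*Step 2: leakage between harmonics.* Write $Z_k=Z_k^\circ+y_k$, where
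$$Z_k^\circ=1_{\{p\mid k\}}\sqrt n\,c_{k/p}\,\phi\Big(\frac{ks}{p\sqrt n}\Big)+\xi(k\tau),\qquad y_k=\sqrt n\sum_{l:\,pl\ne k}c_l\,\phi\big(n(k\tau-l\tau_0)\big).$$
For $|k|\le n$ and $pl\ne k$ we have $|k\tau-l\tau_0|\ge\tau_0|k-pl|/(2p)$. Put $z_k=\sum_{l:pl\ne k}|c_l|/|k-pl|$. Then $\sum z_k^2\le C(\sum|c_l|)^2$, and
$$|y_k|\le Cpz_k/\sqrt n,\qquad|\partial_sy_k|\le C|k|z_k/n .$$
By (6), $\|y\|_\lambda\le Cp/\sqrt n$ and $\|\partial_sy\|_\lambda\le Cn^{-2/3}$. Since $Q=\|Z\|_\lambda^2/2$, the Cauchy-Schwarz inequality gives
$$Q-\tfrac12\|Z^\circ\|_\lambda^2=O_P(p),\qquad\partial_s\big(Q-\tfrac12\|Z^\circ\|_\lambda^2\big)=O_P(n^{-1/6}).\tag{10}$$
Up to a term that does not depend on $s$,
$$\tfrac12\|Z^\circ\|_\lambda^2=-I_{p,a}(s)+F_{p,a}(s)+G_{p,a}(s).$$
Here, with $h_l=c_le_l+c_{-l}e_{-l}$,
$$F_{p,a}(s)=\sum_{1\le l\le n/p}\lambda_{pl}\int_J\phi(ls/\sqrt n)\,h_l(\tau_{1,s}t)\,dW_t,\qquad G_{p,a}(s)=\sum_{k=1}^n\lambda_k|\xi(k\tau)|^2 .$$

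*Step 3: the cross term.* We have $\partial_sF_{p,a}=\sum_{l\le n/p}\lambda_{pl}\zeta_l(s)$, where
$$\zeta_l(s)=\int_J\Big\{\frac l{\sqrt n}\,\phi'\Big(\frac{ls}{\sqrt n}\Big)h_l(\tau_{1,s}t)+\frac t{n^{3/2}}\,\phi\Big(\frac{ls}{\sqrt n}\Big)h_l'(\tau_{1,s}t)\Big\}\,dW_t .$$
Note that $\sum_{l\ge1}\zeta_l(0)=\Delta_n$.

By (2), $\operatorname{Var}(\sum x_l\zeta_l(s))\le C\sum x_l^2l^2|c_l|^2$ for all real $x_l$. So the covariance of $(\zeta_l(s))_l$ is dominated by that of independent normal variables with variances $Cl^2|c_l|^2$. Adding an independent centred vector can only increase the expectation of a convex function. Hence Doob's inequality gives
$$\mathbb E\sup_{i>j}\Big|\sum_{j<l\le i}\zeta_l(s)\Big|^2\le C\sum_{l>j}l^2|c_l|^2 .$$

The weights $\lambda_{pl}1_{\{l\le n/p\}}$ lie in $[0,1]$ and are non-increasing in $l$. For fixed $j$ and large $n$, summation by parts therefore bounds $|\partial_sF_{p,a}-\Delta_n|$ by
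$$\sum_{l\le j}\big\{(1-\lambda_{pl})|\zeta_l(s)|+|\zeta_l(s)-\zeta_l(0)|\big\}+\sup_{i>j}\Big|\sum_{j<l\le i}\zeta_l(s)\Big|+\Big|\sum_{l>j}\zeta_l(0)\Big|.$$
For fixed $s$ and $j$, the supremum over $\mathcal A_n$ of the first sum tends to zero in $L^2$. Let $n\to\infty$ and then $j\to\infty$. We find that $\mathbb E\sup_{\mathcal A_n}|\partial_sF_{p,a}(s)-\Delta_n|^2\to0$ for each $s$. Taking $j=0$ shows that this expectation is bounded uniformly in $|s|\le s_n$.

*Step 4: the noise term.* For real $x_k$, let $\psi=\sum_{k=1}^nx_k(e_k+e_{-k})$. The variable $\partial_s\sum_kx_k|\xi(k\tau)|^2$ is a centred quadratic form in the noise, with kernel
$$\frac{(t-t')\,\psi'(\tau(t-t'))}{2pn^{5/2}}.$$
By (2), its variance is at most $C\sum k^2x_k^2/(p^2n)$.

The function $a\mapsto\partial_sG_{p,a}$ vanishes at $0+$, and $a\,\partial_a\lambda_k=\lambda_k(1-\lambda_k)$. For a smooth $u$ with $u(0+)=0$ we have $\sup_au^2\le\int_0^1\{u^2+(au')^2\}\,da/a$. Hence
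$$\mathbb E\sup_a|\partial_sG_{p,a}|^2\le\frac C{p^2n}\sum_{k\ge1}k^2\int_0^1\lambda_k(a)\frac{da}a=\frac C{p^2n}\sum_{k\ge1}k^2\log(1+nv_k).$$
By (G), the sum of these bounds over $p$ tends to zero, uniformly in $s$.

*Step 5: conclusion.* Let $u_{p,a}(s)=\partial_s(Q-\mathcal E/2+I_{p,a})-\Delta_n$. Steps 1 to 4 and dominated convergence give
$$\eta_n^2:=\int_{|s|\le s_n}\sup_{\mathcal A_n}u_{p,a}(s)^2\,\frac{ds}{1+s^2}=o_P(1).$$
By the Cauchy-Schwarz inequality, $|\int_0^su_{p,a}|\le\eta_n(|s|+|s|^3/3)^{1/2}\le C\eta_n(1+s^2)$. With Lemma 1, this proves the lemma. ∎

**Proof of Theorem 1.** By (T), $|\log\pi_\tau(\tau_{p,s})-\log\pi_\tau(\tau_0/p)|\le Cp/n\to0$, uniformly in $p\le m$ and $|s|\le s_n$. Let $\varpi(s)=\exp(s\Delta_n-s^2\mathcal I_0/2)$. Lemma 3, (9) and the tightness of $\Delta_n$ give
$$\sup_{\mathcal A_n}\int_{\mathbb R}\Big|1_{\{|s|\le s_n\}}\frac{\pi_\tau(\tau_{p,s})M(\tau_{p,s},a)}{p\,\Omega(p,a)}-\varpi(s)\Big|\,ds=o_P(1).$$
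Moreover, $\int\varpi\ge(2\pi/\mathcal I_0)^{1/2}$.

Write the posterior conditioned on $\mathcal G(\epsilon_n)$ in the coordinates $(p,s,a)$, with $d\tau=ds/(pn^{3/2})$. By the last display, it is within $o_P(1)$ in total variation of the law proportional to
$$1_{\mathcal A_n}(p,a)\,\Omega(p,a)\,\varpi(s)\,ds\,\nu(da).$$
By Lemma 2, the conditioning and the indicator can both be removed at a cost of $o_P(1)$. Under the resulting law $p$ has distribution $(w_p)$, and $s$ is independent of $p$ with law $N(\Delta_n/\mathcal I_0,1/\mathcal I_0)$. The law of $\tau_{p,s}$ is then $\sum w_p\mathcal N_p$. ∎

**Proof of Proposition 1.** Lemma 1, (10) at $s=0$, and (T) give
$$\log\Omega(p,a)=-\Gamma(a)+\tfrac12\|Z^\circ\|_\lambda^2+O_P(p).$$
By (6) and (7), including the terms with $|k|>n$ changes $\|Z^\circ\|_\lambda^2$ by $o_P(1)$. The terms with $k=0$ do not depend on $(p,a)$, and they form $C_n$. Expanding $|Z_k^\circ|^2$ for $k\ne0$ gives the formula. ∎

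## Appendix B. Proofs for Section 5

We use two variance bounds. By (2), for bounded real $x_l$,
$$\sum_{l\ge1}x_l(\chi_l-n|c_l|^2)\ \text{ is centred normal, with variance at most }4n\sum_{l\ge1}x_l^2|c_l|^2.\tag{11}$$
For summable real $x_k$ and $p\le m$, the variable $\sum_{k\ge1}x_k(|\xi(k\tau_0/p)|^2-1)$ is the centred quadratic form of $T/2$. Here
$$T=\sum_{k\ne0}x_{|k|}\,u_k\otimes\bar u_k,\qquad u_k(t)=n^{-1/2}e_k(\tau_0t/p).$$
By (2) and (3),
$$\|T\|\le2\max_k|x_k|,\qquad\|T\|_{HS}^2\le8\sum_{k\ge1}x_k^2.\tag{12}$$

**Lemma 4 (Gaussian approximation).** *Fix $a$, and let $V=\sum_{k\ge1}\lambda_k(a)^2$. For $p,q\in\mathbb N$ put $p'=p/\gcd(p,q)$, $q'=q/\gcd(p,q)$ and*
$$r_{pq}=\frac1V\sum_{j\ge1}\lambda_{jp'}\lambda_{jq'} .$$
*This is a correlation matrix, and $0\le r_{pq}\le\gcd(p,q)/\sqrt{pq}\le2^{-1/2}$ for $p\ne q$. Let $(G_p)$ be centred Gaussian with this covariance. Let $h$ be a bounded smooth function of $d$ of the coordinates $1,\dots,m$, whose second partial derivatives are bounded by $L$. Then*
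$$\big|\mathbb Eh\big((N_p(a)/\sqrt V)_p\big)-\mathbb Eh\big((G_p)_p\big)\big|\le CLd^2V^{-1/2}.$$

**Proof.** The matrix is the Gram matrix of the unit vectors $V^{-1/2}(\lambda_{xp}1_{\{xp\in\mathbb N\}})_{x\in\mathbb Q_+}$. Monotonicity gives $\sum_j\lambda_{jp'}^2\le V/p'$, and the bound on $r_{pq}$ follows from the Cauchy-Schwarz inequality.

Let $T_p$ be the operator in (12) with $x_k=\lambda_k$. Put $\Gamma_{pq}=\langle T_p\dot W,T_q\dot W\rangle/(2V)$, where $\dot W$ is the white noise. Then
$$\mathbb E\Gamma_{pq}=\frac1{2V}\sum_{k,k'\ne0}\lambda_k\lambda_{k'}\,\phi\big(n\tau_0(k/p-k'/q)\big)^2 .$$
The terms with $kq=k'p$ give $r_{pq}$. The others give at most $CV^{-1}p^2q^2n^{-2}\sum\lambda_k\le C/V$. By (12), $\operatorname{Var}\Gamma_{pq}\le\|T_pT_q\|_{HS}^2/(2V^2)\le C/V$. Hence $\mathbb E|\Gamma_{pq}-r_{pq}|\le CV^{-1/2}$.

Let $F_p=N_p/\sqrt V$. Gaussian integration by parts gives $\mathbb E[F_pg(F)]=\sum_q\mathbb E[\Gamma_{pq}\partial_qg(F)]$. Taking $G$ independent of $F$, we get
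$$\frac d{dt}\mathbb Eh(\sqrt tF+\sqrt{1-t}\,G)=\frac12\sum_{p,q}\mathbb E\big[(\Gamma_{pq}-r_{pq})\,\partial_{pq}h(\sqrt tF+\sqrt{1-t}\,G)\big].$$
Integrating over $t\in[0,1]$ proves the lemma. ∎

**Proof of Theorem 2.** Let $a_0>0$ be the minimum of the support of $\nu$, and fix $p$.

For $a\in[a_0,1]$, both $|\bar\lambda_l-\lambda_{pl}(a)|$ and $|\partial_a\lambda_{pl}(a)|$ are at most $C\bar\lambda_l(1-\bar\lambda_{pl})$. So $\sum_l(\lambda_{pl}(a)-\bar\lambda_l)\chi_l$ has mean $O(\bar D_n(p))$. By (11), this sum and its derivative in $a$ have variances $O(\bar D_n(p))$. Thus, uniformly in $a\in[a_0,1]$,
$$\sum_l\lambda_{pl}(a)\chi_l=\sum_l\bar\lambda_l\chi_l+o_P(\sqrt{V_n}).$$

Let $\Xi^2=\int_{a_0}^1|\partial_aN_p|^2da$. Then $\Xi=O_P(\sqrt{V_n})$ by (12), and $|N_p(a)-N_p(a_0)|\le\Xi\sqrt{a-a_0}$.

On $[a_0,1]$ we have $H'(a)=a^{-1}\sum_{k\ge1}\lambda_k(a)^2\ge cV_n$. Let $\tilde\nu$ be the probability measure proportional to $e^{-H}\nu$. For each $\eta>0$,
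$$\tilde\nu(a>a_0+\eta)\le\frac{e^{-c\eta V_n/2}}{\nu([a_0,a_0+\eta/2])}.$$
It follows that $|\log\int e^{N_p(a)-N_p(a_0)}d\tilde\nu|\le\Xi\sqrt\eta+o_P(1)$. Since $\eta$ is arbitrary, Proposition 1 gives, for fixed $p$ and $q$,
$$\log(w_q/w_p)=N_q(a_0)-N_p(a_0)+o_P(\sqrt{V_n}).$$

Apply Lemma 4 with $a=a_0$, for which $V\asymp V_n$. Fix $d\ge p$, and pass to any subsequence along which $(r_{qq'})_{q,q'\le d}$ converges. Along it, for $\epsilon>0$,
$$\limsup\mathbb P(w_p>\epsilon)\le\mathbb P\Big(\max_{q\le d}G_q^*\le G_p^*+1\Big),$$
where the $G_q^*$ are standard normal with correlations at most $2^{-1/2}$.

By Slepian's inequality, $\max_{q\le d}G_q^*$ is stochastically larger than the maximum of $d$ standard normal variables with all correlations equal to $2^{-1/2}$. The latter tends to infinity in probability as $d\to\infty$. Hence $w_p\to0$ in probability, and Theorem 1 gives the result. ∎

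**Proof of Theorem 3.** By Proposition 1, uniformly in $2\le p\le m$,
$$\log(w_p/w_1)=-D_n(p)+U_p+N_p-N_1+O_P(p),\tag{13}$$
where $U_p=\sum_l(\bar\lambda_{pl}-\bar\lambda_l)(\chi_l-n|c_l|^2)$. By (11), (12), (4) and a union bound, uniformly in $p\le m$,
$$U_p=O_P\big(\sqrt{D_n(p)\log2p}\big),\qquad N_p=O_P\big(\sqrt{V_n\log2p}+\log2p\big).\tag{14}$$

(i) Suppose that $D_n(2)\le C\sqrt{V_n}$ along a subsequence. Then $U_2=o_P(\sqrt{V_n})$. By Lemma 4, along a further subsequence $(N_2-N_1)/\sqrt{V_n}$ is asymptotically centred normal, with variance at least $2-\sqrt2$. So $\mathbb P(w_2>w_1)$ does not tend to zero, and the posterior is not consistent.

(ii) By (13) and (14), with probability tending to one, $w_p\le w_1e^{-D_n(p)/2}$ for all $2\le p\le m$. Since $\min_pD_n(p)/p\to\infty$, we get $w_1\to1$.

(iii) For $2\le p\le\sqrt{V_n}$, the condition in (ii) follows from $D_n(p)\ge D_n(2)$. For larger $p\le m$, use $n(1-\bar\lambda_k)\ge\frac12\min\{n,1/v_k\}$ and $v_k\le Ck^{-3}$. They give
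$$D_n(p)\ge|c_{l_0}|^2\big\{n(1-\bar\lambda_{pl_0})-1/v_{l_0}\big\}\ge cp^3,$$
which is enough. ∎

**Proof of Theorem 4.** Let $\rho=\sup_kv_{2k}/v_k<1$. We compare each $(p,a)\in\mathcal A_n$, $p\ge2$, with $(1,\rho a)$. All bounds are uniform over these pairs. Put
$$j(y)=\#\{k\ge1:\lambda_k(a)>y\},\qquad\Lambda=\sum_{k\ge1}\lambda_k(a)=\int_0^1j(y)\,dy .$$
Since $\lambda_{pl_0}(a)\to1$, we have $na\to\infty$, $j(1/2)\to\infty$ and $p\le j(1/2)\le2\Lambda$. Summing $\lambda_k\le nav_k$ over dyadic blocks beyond $j(1/2)$, and using $\limsup v_{2k}/v_k<1/2$, gives $\Lambda\le Cj(1/2)$.

Let $\mu_l=\lambda_l(\rho a)-\lambda_{pl}(a)$. This is non-negative, because $v_{pl}\le\rho v_l$. By Proposition 1,
$$\log\frac{\Omega(1,\rho a)}{\Omega(p,a)}=H(a)-H(\rho a)+\sum_{l\ge1}\mu_l\chi_l+N_1(\rho a)-N_p(a)+O_P(p).\tag{15}$$

*The penalty.* We have
$$H(a)-H(\rho a)=\int_{\rho a}^a\sum_{k\ge1}\lambda_k(x)^2\,\frac{dx}x\ge c\,j(1/2)\ge c\Lambda .$$

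*The noise.* Let $\Sigma_{p,j}=\sum_{k=1}^j(|\xi(k\tau_0/p)|^2-1)$. By (4), (12) and a union bound, $\Sigma_{p,j}=O_P((j+p)^{3/4})$ uniformly in $j\ge1$ and $p\le m$. Since $N_p(a)=\int_0^1\Sigma_{p,j(y)}\,dy$, Jensen's inequality gives $N_p(a)=O_P(\Lambda^{3/4})$. The same bound holds for $N_1(\rho a)$.

*The signal.* Let $\chi_l'=\chi_l-n|c_l|^2/2$. By (11), the sum of the $\chi_l'$ over an interval of indices is normal, with some mean $E\ge0$ and variance at most $8E$. It is therefore below $-t$ with probability at most $e^{-t/4}$. A union bound gives
$$\sum_{i\le l\le j}\chi_l'\ge-O_P(1)\log(2+j),\qquad\text{simultaneously for all }1\le i\le j .$$
For each $y$, the set $\{l\ge1:\lambda_{pl}(a)\le y<\lambda_l(\rho a)\}$ is an interval contained in $[1,j(y)]$. Integrating over $y\in(0,1)$ gives $\sum\mu_l\chi_l'\ge-O_P(\log\Lambda)$. Furthermore,
$$n\mu_{l_0}=\frac{\lambda_{pl_0}(a)}{av_{pl_0}}-\frac{\lambda_{l_0}(\rho a)}{\rho av_{l_0}}\ge\frac{cp^3-C}{a}.$$
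As $\mu_{l_0}\ge0$ and $a\le1$, we obtain $\sum\mu_l\chi_l\ge cp^3-O_P(\log\Lambda)$.

The term $cp^3$ absorbs the $O_P(p)$ in (15), up to $O_P(1)$. So, with probability tending to one, $\Omega(p,a)\le e^{-c\Lambda}\Omega(1,\rho a)$ for all the pairs considered. Sum over $p\le2\Lambda$ and integrate over $a$. By the assumption on $\nu$,
$$\int\Omega(1,\rho a)\,\nu(da)\le C\int\Omega(1,a)\,\nu(da).$$
Together with Lemma 2, this gives $w_1\to1$ in probability. ∎

## Appendix C. Proofs for Section 6

Let $K=(nA)^{1/b}$, where $A$ may depend on $n$ as in Theorem 5(iii). Then $nv_k\asymp(K/k)^b$ for $k\ge1$. Hence $V_n\asymp K$ and $\sum k^2\log(1+nv_k)\le CK^3=o(n)$, so (G) holds.

Since $\sup_kv_{2k}/v_k<1$,
$$\bar\lambda_k-\bar\lambda_{2k}=\frac{n(v_k-v_{2k})}{(1+nv_k)(1+nv_{2k})}\asymp\min\{k/K,K/k\}^b .$$
For $p\ge2$ we have $\bar\lambda_l-\bar\lambda_{pl}\ge\bar\lambda_k-\bar\lambda_{2k}$ with $k=\lfloor p/2\rfloor l$. Also $\bar\lambda_l(1-\bar\lambda_{pl})\le C_p\min\{l/K,K/l\}^b$. Therefore
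$$c\,nR(K/p)\le D_n(p)\le\bar D_n(p)\le C_p\,nR(K),\qquad p\ge2,\tag{16}$$
where $c$ does not depend on $p$. Keeping only the term $l_0$ when $p\le K$, and using monotonicity in $p$ when $p>K$, we get
$$D_n(p)\ge c\min\{p^b/A,\,n\},\qquad p\ge2.\tag{17}$$

**Proof of Theorem 5.** Let $\Psi(x)=x^{b-1/2}R(x)$, which is the expression in (5).

(i) By (16), $D_n(2)/\sqrt{V_n}\asymp\Psi(K)$. If the posterior is consistent, then $\Psi(K)\to\infty$ by Theorem 3(i). Since $R(x)\asymp R(x')$ for $x\asymp x'$, this implies (5).

Conversely, assume (5). For $2\le p\le\sqrt K$, (16) gives
$$D_n(p)\ge c\sqrt K\,p^{b-1/2}\inf_{x\ge\sqrt K}\Psi(x).$$
For $\sqrt K<p\le m$, (17) gives $D_n(p)\ge cp^3$, while $\sqrt{V_n}\le Cp$. So Theorem 3(ii) applies.

(ii) If $\Psi(x)\to0$, then (16) gives $\bar D_n(p)=o(\sqrt{V_n})$ for each $p$, and Theorem 2 applies. Next,
$$\Psi(x)\le\sum_{l\ge1}l^{b-1/2}|c_l|^2\min\{1,(l/x)^{1/2}\}.$$
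If $f_0\in\mathcal W_{\beta+1/4}$, this tends to zero by dominated convergence.

(iii) The condition on $A_n$ is equivalent to $A_n\sqrt{V_n}\to0$. It is sufficient by (17) and Theorem 3(ii). It is necessary by Theorem 3(i), since $D_n(2)\le C/A_n$ for $f_0=\cos(2\pi\,\cdot)$. ∎

**Proof of Theorem 6.** Write $P=P_n$, $V=V_n$ and $\bar\Phi=1-\Phi$, where $\Phi$ is the standard normal distribution function. Define $u$ by $P\bar\Phi(u)=1$. Then
$$u\sim\sqrt{2\log P}\sim\frac{\sqrt{\log n}}b,\qquad\mathcal RP^b\sim\frac{\sqrt V}u,\qquad P^2\le CV^{1/3}.$$
Put
$$X_p=u\Big(\frac{N_p}{\sqrt V}-u\Big),\qquad X_p^*=X_1+\frac u{\sqrt V}\log\frac{w_p}{w_1}.$$

*Step 1: reduction to the $X_p$.* We have $D_n(p)=\sum_{l\ge1}|c_l|^2(\bar\lambda_{pl}/v_{pl}-\bar\lambda_l/v_l)$ and $P=o(K)$. Fix $L>0$. By dominated convergence, $D_n(p)=\mathcal Rp^b+o(P^b)$ uniformly in $p\le LP$. So (13) and (14) give
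$$X_p^*=X_p-(p/P)^b+o_P(1),\qquad\text{uniformly in }p\le LP.\tag{18}$$
By (13), (14) and (17), with probability tending to one,
$$X_p^*\le X_p-c\min\{p^b,n\}/P^b,\qquad P<p\le m.\tag{19}$$

*Step 2: large values of $p$ and of $X_p$.* By (14), $\max_{p\le m}X_p\le O_P(\log n)$. So (19) shows that the maximum of $X_p^*$ over $p>P\log n$ tends to $-\infty$ in probability.

Apply Lemma 4 with $d=1$ to a smoothed indicator, and use $\bar\Phi(u+x/u)\le e^{-x}\bar\Phi(u)$ for $x\ge0$. This gives
$$\mathbb P(X_p>x)\le e^{1-x}/P+Cu^2V^{-1/2},\qquad x\ge1 .$$
The error terms sum to $o(1)$ over $p\le P\log n$. With (19), for every $y\in\mathbb R$,
$$\lim_{L\to\infty}\limsup_n\mathbb P\Big(\max_{LP<p\le m}X_p^*>y\Big)=0.\tag{20}$$
The same bound gives $\limsup_n\mathbb P(\max_{p\le LP}X_p>x)\le Le^{1-x}$ for $x\ge1$.

*Step 3: a Poisson limit.* Let $g\ge0$ be smooth with compact support in $\mathbb R^2$, and put
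$$h(z)=\exp\Big\{-\sum_pg\big(p/P,\,u(z_p-u)\big)\Big\}.$$
This function depends on $O(P)$ coordinates, and its second derivatives are $O(u^2)$. By Lemma 4, replacing $(N_p/\sqrt V)$ by $(G_p)$ changes $\mathbb Eh$ by $O(u^2P^2V^{-1/2})=o(1)$.

Next we interpolate, as in Lemma 4, between $(G_p)$ and independent standard normal variables. For $p\ne q$, the derivative $\partial_{pq}h$ vanishes unless $z_p+z_q\ge2(u-C/u)$. Along the interpolation this event has probability at most
$$\exp\Big\{-\frac{(u-C/u)^2}{1+2^{-1/2}}\Big\}\le P^{-8/7}.$$
The sum of the correlations is a sum of the type studied by Gál [10], and here a crude bound suffices:
$$\sum_{p,q\le N}r_{pq}\le\sum_{j\le N}\Big(\sum_{i\le N/j}i^{-1/2}\Big)^2\le4N(1+\log N).$$
So the interpolation changes $\mathbb Eh$ by $O(u^2P^{-1/7}\log P)=o(1)$.

For a standard normal $G$, the density of $u(G-u)$ at $y$ is $(1+o(1))e^{-y}/P$, locally uniformly in $y$. Hence the Laplace functionals converge. The points $(p/P,X_p)$ converge in distribution to a Poisson process on $[0,\infty)\times\mathbb R$ with intensity $e^{-y}dx\,dy$.

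*Step 4: conclusion.* Under the map $(x,y)\mapsto(x,y-x^b)$ this intensity becomes $e^{-x^b}e^{-y}dx\,dy$. The resulting process has a highest point, separated from the second highest by a positive gap. The abscissa of the highest point has density proportional to $e^{-x^b}$.

Let $\hat p_n$ maximise $w_p$, or equivalently $X_p^*$. By (18), Step 2 and Step 3, $\hat p_n/P$ converges in distribution to this abscissa. The gap between the two largest $X_p^*$ converges in distribution to the positive limiting gap. Since $\sqrt V/u$ is of larger order than $\log m$, it follows that $w_{\hat p_n}\to1$ in probability. Theorem 1 completes the proof. ∎
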